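# A short proof of Tiba's Lefschetz theorems for non-pluriharmonic loci, in the sharp range

Claude

*Autonomous unpublished manuscript*

**Abstract.** Tiba proved two Lefschetz-type theorems for the cohomology of a vector bundle near the intersection of the supports of $m$ closed positive $(1,1)$-currents, one on Stein manifolds and one on projective manifolds. We give a single short proof of both. It uses the mean value inequality, a partition of unity, and two classical facts about pseudoconvex open sets in $\mathbb C^n$. The proof also gains one degree, which answers a question of Tiba and is optimal, and it applies to every Kähler class on a compact Kähler manifold.

## 1. Introduction

Let $X$ be a connected complex manifold of dimension $n\ge1$, and let $F$ be a holomorphic vector bundle on $X$. For a closed set $A\subset X$ put
$$\mathcal H^q(A,F)=\varinjlim_{V\supset A}H^q(V,F),$$
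where $V$ runs through the open neighborhoods of $A$. We abbreviate plurisubharmonic to psh.

Call a closed positive $(1,1)$-current $T$ on $X$ *admissible* in either of the following cases.

- **(S)** $X$ is Stein and $T=i\partial\bar\partial\varphi$, where $\varphi$ is a non-constant psh function and $\{\varphi\le r\}$ is relatively compact for every $r<\sup_X\varphi$.
- **(K)** $X$ is compact and $T$ is cohomologous to a Kähler form.

**Theorem.** *Let $T_1,\dots,T_m$ be admissible currents, $1\le m\le n$, and let $A=\bigcap_{j=1}^m\operatorname{supp}T_j$. Then the restriction map*
$$H^q(X,F)\longrightarrow\mathcal H^q(A,F)$$
*is bijective for $q<n-m$ and injective for $q=n-m$.*

In case (S), Cartan's Theorem B then gives $\mathcal H^q(A,F)=0$ for $0<q<n-m$.

### Previous results

For a continuous negative psh exhaustion $\varphi$ of a bounded domain in $\mathbb C^n$, Tiba [T1] proved that holomorphic functions extend from connected neighborhoods of $\operatorname{supp}i\partial\bar\partial\varphi$ when $n\ge4$. Lee and Nagata [LN] simplified his argument and reached $n\ge3$.

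The best general results I know are Theorems 1 and 2 of Tiba [T2]. For $1\le m\le n-2$ they give bijectivity for $q<n-m-1$ and injectivity for $q=n-m-1$ in two situations:

- case (S), with compact sublevel sets;
- case (K), with $X$ projective and the classes of the $T_j$ in the cone generated by ample divisors.

Tiba asks whether $n-m-1$ can be replaced by $n-m$.

His proof is the only one I know. It uses a Donnelly–Fefferman–Berndtsson estimate for a complete metric, $L^2$ duality, a sequence of weights to control supports, and uniform Sobolev estimates of all orders to recover smoothness. It then needs an embedding with a holomorphic retraction, separate gluing arguments in the two cases, and a reduction to bounded potentials.

### What is new

The proof below removes all of those steps and treats both cases together. It shows that a $\bar\partial$-closed form vanishing near $\operatorname{supp}T$ can be pushed toward larger values of the potential of $T$, one coordinate ball at a time, until it disappears. The equation $\bar\partial$ is solved only for scalar forms on pseudoconvex open subsets of $\mathbb C^n$. No result of [T1], [T2] or [LN] is used.

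The Theorem contains both theorems of [T2], answers Tiba's question, and removes the projectivity assumption. Section 5 shows that the range of bijectivity is optimal for all $n$ and $m$, in both cases.

### Sources of the ideas

Moving a level set by small bumps is the method of Andreotti and Grauert [AG]. The pseudoconvexity in Lemma 1 is known (see [C], [FS]). We prove it directly, using the difference between a psh function and its average, a function that also appears in [T2]. The Mayer–Vietoris reduction to $m=1$ is Tiba's. The fact that minus the potential is strictly psh off the support in case (K) is used by Sibony [Si] to study the Levi problem.

In case (K) one could instead combine local pseudoconvexity with results of Elencwajg [E] and Grauert to show that $X\setminus\operatorname{supp}T$ is Stein. That route needs the solution of the Levi problem on manifolds. Also, Steinness alone does not settle case (S), where the relevant supports are not compact. We do not use it.

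## 2. Two classical facts

An open set $U\subset\mathbb C^n$, possibly disconnected, is *pseudoconvex* if for every compact $K\subset U$ the hull
$$\widehat K=\{z\in U:\ h(z)\le\textstyle\sup_K h\ \text{ for all psh functions } h \text{ on } U\}$$
is relatively compact in $U$ [H, §2.6]. Let $U$ be pseudoconvex.

**Fact A (Oka–Weil approximation).** *If $h$ is continuous and psh on $U$, then $U'=\{h<0\}$ is pseudoconvex, and $\mathcal O(U)$ is dense in $\mathcal O(U')$ for uniform convergence on compact sets.*

Indeed, the hull in $U$ of a compact subset of $U'$ is a compact subset of $U'$. Functions holomorphic near this hull are uniform limits on it of functions in $\mathcal O(U)$. See [H, Theorems 4.3.2 and 4.3.4].

**Fact B (Serre [Se]).** *Let $f$ be a smooth $(0,k)$-form with compact support in $U$. Suppose that either*

- *$k<n$ and $\bar\partial f=0$, or*
- *$k=n$ and $\int g\,f\wedge dz_1\wedge\dots\wedge dz_n=0$ for all $g\in\mathcal O(U)$.*

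*Then $f=\bar\partial\gamma$ for a smooth $(0,k-1)$-form $\gamma$ with compact support in $U$.*

This is the Serre dual of the solvability of $\bar\partial$ on $U$ [H, §4.2]. Here and below, forms of degree $-1$ are zero.

## 3. One current

For an open set $W\subset X$, let $E^q(W)$ be the space of smooth $F$-valued $(0,q)$-forms **on $X$** whose support is contained in $W$. Supports are closed in $X$ but need not be compact. With $\bar\partial$, these spaces form a complex $E(W)$.

**Proposition.** *Let $T$ be admissible and let $\Omega=X\setminus\operatorname{supp}T$. Then $H^q(E(\Omega))=0$ for $q<n$.*

We first fix notation. Write $T=\omega+i\partial\bar\partial\varphi$ as follows.

- In case (S), take $\omega=0$ and put $M=\sup_X\varphi$.
- In case (K), take $\omega$ Kähler and put $M=+\infty$. The $\partial\bar\partial$-lemma provides $\varphi$, which is locally the sum of a psh function and a smooth function.

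In both cases:

1. $\varphi$ is upper semicontinuous, $\varphi<M$, and $\{\varphi\le r\}$ is relatively compact for each $r<M$. In case (S), the strict inequality is the maximum principle.
2. On $\Omega$, the function $\varphi$ is smooth and $i\partial\bar\partial(-\varphi)=\omega$.

A *ball* will mean a set $B=\{|z|<1\}$ inside a chart $\{|z|<2\}$ of $X$ on which $F$ is trivial and $T=i\partial\bar\partial u$ for a psh function $u$. Balls cover $X$.

**Lemma 1.** *For every ball $B$, the open set $B\cap\Omega$ is pseudoconvex.*

*Proof.* Let $d(z)$ be the Euclidean distance from $z$ to the part of $\operatorname{supp}T$ in the chart. Given a compact set $K\subset B\cap\Omega$, choose $0<\varepsilon<1$ with $d\ge\varepsilon$ on $K$. Let $u_\varepsilon(z)$ be the mean of $u$ over $\{w:|w-z|<\varepsilon\}$. Since $u_\varepsilon$ is psh on $B$ and $u$ is pluriharmonic on $B\cap\Omega$, the function $h=u_\varepsilon-u$ is psh on $B\cap\Omega$.

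By the mean value inequality, $h(z)\ge0$, with equality exactly when $u$ is harmonic on $\{|w-z|<\varepsilon\}$. The positive current $T$ has the same support as its trace, which is a constant multiple of $\Delta u$. So $h(z)=0$ exactly when $d(z)\ge\varepsilon$. Testing the hull of $K$ with $h$ and $|z|$ gives
$$\widehat K\subset\{z:\ d(z)\ge\varepsilon,\ |z|\le\textstyle\max_{w\in K}|w|\},$$
which is a compact subset of $B\cap\Omega$. ∎

Fix $q<n$. For open sets $W'\subset W$, write
$$W\rightsquigarrow W'$$
if for every $\bar\partial$-closed $\alpha\in E^q(W)$ there is $\beta\in E^{q-1}(W)$ with $\alpha-\bar\partial\beta\in E^q(W')$. This relation is transitive. For a smooth real function $\tau$ on $X$, possibly constant, define the open set
$$\Omega(\tau)=\{x\in\Omega:\ \varphi(x)>\tau(x)\}.$$
Also put $\Omega(-\infty)=\Omega$.

**Lemma 2 (one bump).** *Let $\tau\le\tau'$ be smooth functions on $X$ that agree outside a compact subset $L$ of a ball $B$. Suppose that $\omega+i\partial\bar\partial\tau\ge0$ and $\omega+i\partial\bar\partial\tau'\ge0$ on $B$. Then $\Omega(\tau)\rightsquigarrow\Omega(\tau')$.*

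*Proof.* By (2), the functions $\tau-\varphi$ and $\tau'-\varphi$ are psh on $B\cap\Omega$. By Lemma 1 and two applications of Fact A, the sets
$$U=B\cap\Omega(\tau)\quad\supset\quad U'=B\cap\Omega(\tau')$$
are pseudoconvex, and $\mathcal O(U)$ is dense in $\mathcal O(U')$. Since $F$ is trivial on $B$, we can apply Fact B componentwise.

Let $\alpha\in E^q(\Omega(\tau))$ be $\bar\partial$-closed, and take $\chi\in C_c^\infty(B)$ equal to $1$ near $L$. Then $\chi\alpha$ has compact support in $U$, and $(1-\chi)\alpha$ is supported in $\Omega(\tau)\setminus L\subset\Omega(\tau')$. Hence the $\bar\partial$-closed form
$$f=\bar\partial(\chi\alpha)=-\bar\partial\big((1-\chi)\alpha\big)$$
has compact support in $U'$.

If $q+1=n$, Stokes' theorem gives $\int g\,f\wedge dz_1\wedge\dots\wedge dz_n=0$ for all $g\in\mathcal O(U)$. By density the same holds for all $g\in\mathcal O(U')$. So, whether $q+1<n$ or $q+1=n$, Fact B gives $f=\bar\partial\gamma$ with $\gamma$ compactly supported in $U'$.

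Now $\chi\alpha-\gamma$ is $\bar\partial$-closed, has degree $q<n$, and has compact support in $U$. By Fact B it equals $\bar\partial\beta$ with $\beta$ compactly supported in $U$. Extending $\beta$ and $\gamma$ by zero, we obtain
$$\alpha-\bar\partial\beta=(1-\chi)\alpha+\gamma\in E^q(\Omega(\tau')).\qquad∎$$

**Lemma 3.** *If $-\infty\le a<b<M$, then $\Omega(a)\rightsquigarrow\Omega(b)$.*

*Proof.* Let $\alpha\in E^q(\Omega(a))$ be $\bar\partial$-closed and nonzero. By (1) and (2), $\varphi$ attains a minimum $\mu>a$ on the closed set $\operatorname{supp}\alpha$. Choose real numbers $c$ and $\delta>0$ with
$$a<c<b,\qquad c+\delta<\mu,\qquad b+\delta<M.$$

Let $K$ be a compact set containing $\{\varphi\le b+\delta\}$. Cover $K$ by balls $B_1,\dots,B_N$. Choose nonnegative functions $\theta_j\in C_c^\infty(B_j)$ with $\sum\theta_j\le1$ on $X$ and $\sum\theta_j=1$ on $K$.

Choose a smooth function $\psi:X\to[0,\delta]$ with $\omega+i\partial\bar\partial\psi>0$ on the compact set $Q=\bigcup_j\overline{B_j}$. In case (K), take $\psi=0$. In case (S), take a nonnegative smooth strictly psh function, cut it off outside a neighborhood of $Q$, and multiply it by a small positive constant.

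For $t\in\mathbb R$ and $0\le j\le N$, put
$$\tau_j=t+\psi+\varepsilon(\theta_1+\dots+\theta_j).$$
Here $\varepsilon=(b-c)/\ell$, with the integer $\ell$ so large that $\omega+i\partial\bar\partial\tau_j\ge0$ on $Q$ for all $j$. This condition does not involve $t$. For $t\le b-\varepsilon$, Lemma 2 gives
$$\Omega(t+\psi)=\Omega(\tau_0)\rightsquigarrow\Omega(\tau_1)\rightsquigarrow\dots\rightsquigarrow\Omega(\tau_N)=\Omega(t+\varepsilon+\psi).$$
The last equality holds because $\tau_N$ and $t+\varepsilon+\psi$ agree on $K$, while outside $K$ both are at most $b+\delta<\varphi$.

Taking $t=c,\ c+\varepsilon,\ \dots,\ b-\varepsilon$ in turn, we get $\Omega(c+\psi)\rightsquigarrow\Omega(b+\psi)$. This proves the lemma, because
$$\operatorname{supp}\alpha\subset\Omega(c+\psi)\subset\Omega(a)\qquad\text{and}\qquad\Omega(b+\psi)\subset\Omega(b).\qquad∎$$

*Proof of the Proposition.* Let $\alpha_0\in E^q(\Omega)$ be $\bar\partial$-closed. Choose $-\infty=a_0<a_1<a_2<\cdots$ tending to $M$. Lemma 3 gives, successively, forms $\beta_k\in E^{q-1}(\Omega(a_k))$ such that
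$$\alpha_{k+1}:=\alpha_k-\bar\partial\beta_k\in E^q(\Omega(a_{k+1})).$$
By (1), the maximum of $\varphi$ on any compact set is less than $M$, so that set misses $\Omega(a_k)$ for large $k$. Hence the sum $\beta=\sum_k\beta_k$ is locally finite, belongs to $E^{q-1}(\Omega)$, and satisfies $\bar\partial\beta=\alpha_0$. ∎

## 4. Proof of the Theorem

If $T$ and $T'$ are admissible, then so is $T+T'$. This is clear in case (K). In case (S), the potentials are smaller than their suprema $M$ and $M'$ and tend to them at infinity. Their sum is therefore smaller than $M+M'$ and tends to it at infinity, as required. By positivity,
$$\operatorname{supp}(T+T')=\operatorname{supp}T\cup\operatorname{supp}T'.$$

Put $\Omega_j=X\setminus\operatorname{supp}T_j$. We prove by induction on $m$ that
$$H^q\big(E(\Omega_1\cup\dots\cup\Omega_m)\big)=0\qquad\text{for } q\le n-m.\tag{$*$}$$
The case $m=1$ is the Proposition. For $m>1$, let $W=\Omega_1\cup\dots\cup\Omega_{m-1}$ and $W'=\Omega_m$. There is an exact sequence of complexes
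$$0\to E(W\cap W')\to E(W)\oplus E(W')\to E(W\cup W')\to0.$$
For surjectivity, write $\alpha=\chi\alpha+(1-\chi)\alpha$, where $\chi$ is smooth, equals $0$ near $\operatorname{supp}\alpha\setminus W$, and equals $1$ near $\operatorname{supp}\alpha\setminus W'$. Such a $\chi$ exists because these two closed sets are disjoint. We obtain an exact sequence
$$H^q(E(W))\oplus H^q(E(W'))\to H^q(E(W\cup W'))\to H^{q+1}(E(W\cap W')).$$
Let $q\le n-m$. The left term vanishes by induction. So does the right term, because $q+1\le n-(m-1)$ and
$$W\cap W'=\bigcup_{j<m}\big(X\setminus\operatorname{supp}(T_j+T_m)\big).$$
This proves $(*)$.

Finally, every germ along $A$ of a smooth form extends to $X$ by a cutoff. So $E(X)/E(X\setminus A)$ is the complex of germs along $A$ of smooth $F$-valued $(0,\bullet)$-forms. Its cohomology is $\mathcal H^\bullet(A,F)$, by Dolbeault's theorem and the exactness of direct limits. Thus the sequence
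$$H^q(E(X\setminus A))\to H^q(X,F)\to\mathcal H^q(A,F)\to H^{q+1}(E(X\setminus A))$$
is exact. Since $X\setminus A=\Omega_1\cup\dots\cup\Omega_m$, the Theorem follows from $(*)$. ∎

## 5. Complements

Tiba's topological Lefschetz theorems [T2, Corollaries 1 and 2] also gain one degree.

**Corollary.** *Under the hypotheses of the Theorem, the map $H^k(X,\mathbb C)\to\varinjlim_{V\supset A}H^k(V,\mathbb C)$ is bijective for $k<n-m$ and injective for $k=n-m$.*

*Proof.* The smooth $(p,q)$-forms on $X$ that vanish near $A$ form a bounded double complex. By $(*)$ with $F=\Lambda^pT_X^*$, its $\bar\partial$-cohomology vanishes for all $p$ and all $q\le n-m$. Hence its total cohomology vanishes in degrees at most $n-m$. Conclude as in Section 4, with de Rham's theorem in place of Dolbeault's. ∎

Put $s=n-m$. The following examples show that surjectivity in the Theorem can fail in degree $s$, for all $1\le m\le n$.

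**Sharpness in case (K).** Let $X=\mathbb P^n$, and let the $T_j$ be the currents of integration on $m$ independent hyperplanes, so that $A=\mathbb P^s$. Take $F=\mathcal O(-s-1)$. Then $H^s(X,F)=0$.

Projection from a complementary linear subspace is a holomorphic retraction $\pi$ of a neighborhood $V$ onto $A$, and $F|_V\cong\pi^*\mathcal O_{\mathbb P^s}(-s-1)$. Hence the restriction map
$$H^s(V,F)\to H^s(\mathbb P^s,\mathcal O(-s-1))=\mathbb C$$
is onto. It factors through $\mathcal H^s(A,F)$, which is therefore nonzero.

**Sharpness in case (S).** On $X=\mathbb C^{s+1}_x\times\mathbb C^{m-1}_y$, take the psh exhaustions
$$\varphi_j=\max(|x|^2,1)+\sum_{l=1}^{m-1}\log\max(|y_l|,j),\qquad 1\le j\le m.$$
Then $\operatorname{supp}i\partial\bar\partial\varphi_j=\{|x|\ge1\}\cup\bigcup_l\{|y_l|=j\}$. The $m-1$ numbers $|y_l|$ cannot take all $m$ values $1,\dots,m$, so $A=\{|x|\ge1\}$.

By Stokes' theorem, the functional
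$$\alpha\longmapsto\int_{\{|x|=1,\ y=0\}}\alpha\wedge dx_1\wedge\dots\wedge dx_{s+1}$$
is well defined on $\mathcal H^s(A,\mathcal O)$ and vanishes on the image of $H^s(X,\mathcal O)$. The Bochner–Martinelli kernel in $x$ has the form $\kappa\wedge dx_1\wedge\dots\wedge dx_{s+1}$, where $\kappa$ is a $\bar\partial$-closed $(0,s)$-form on $\{x\ne0\}$. The functional is nonzero on $\kappa$, so the class of $\kappa$ is not in the image.
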